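\documentclass[a4paper,11pt]{amsart}
\usepackage{mathpazo,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\id}{id}

\title[Functorial semi-norms and the fundamental group]{Finite functorial semi-norms\\ and the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine how much of Gromov's mapping theorem survives for
  arbitrary finite functorial semi-norms. For~$k\geq 2$, all such
  semi-norms in degree~$n$ vanish on the kernels of all $k$-connected
  maps if and only if $n\leq 2k$. Moreover, finiteness of the sets of
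  mapping degrees into a closed $n$-manifold is determined by the
  fundamental group and the fundamental class in group homology if and
  only if $n\leq 4$. The counterexamples come from a degree theorem
  for boundaries of aspherical manifolds with hyperbolic fundamental
  group, in which mapping degrees are linking numbers of bounded
  cocycles.
\end{abstract}

\maketitle

\section{Introduction}

A closed manifold~$M$ is \emph{strongly inflexible} if the
set~$D(N,M)$ of degrees of maps~$N\to M$ is finite for every closed
manifold~$N$ of the same dimension; otherwise, $M$ is \emph{weakly
flexible}. Strong inflexibility holds exactly when some finite
functorial semi-norm is non-zero on the fundamental
class~\cite{crowleyloeh},~\cite[Corollary~5.5]{loeh}.

For the $\ell^1$-semi-norm, only the fundamental group matters: By
Gromov's mapping theorem~\cite{vbc}, the classifying
map~$c\colon M\to B\pi_1(M)$ is isometric on real homology. In
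particular, the simplicial volume vanishes if $M$ is \emph{rationally
inessential}, i.e., if $c_*[M]=0$ in rational homology. Gromov asked
whether all functorial semi-norms vanish on simply connected
spaces~\cite[5.35]{gromov}. For finite ones, Crowley and L\"oh proved
this in degrees~$1,\dots,6$~\cite{crowleyloeh}; see also~\cite{cmv}.
We settle the corresponding question for arbitrary fundamental groups,
and for every connectivity:

\begin{thm}[the range of the mapping theorem]\label{thmrange}
  Let $k\geq 2$ and $n\geq 1$. Then the following are equivalent:
  \begin{enumerate}
    \item For every $k$-connected map~$f$, every finite functorial
      semi-norm in degree~$n$ vanishes on the kernel of~$H_n(f;\R)$.
    \item We have $n\leq 2k$.
  \end{enumerate}
  If $n>2k$, then (1) fails for the classifying map of a rationally
  inessential, strongly inflexible closed $n$-manifold with hyperbolic
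  fundamental group.
\end{thm}

\begin{thm}[dependence on the fundamental group]\label{thmgroup}
  Let $n\geq 1$. Strong inflexibility of closed $n$-manifolds~$M$
  depends only on the isomorphism type of the pair consisting
  of~$\pi_1(M)$ and $c_*[M]\in H_n(\pi_1(M);\Z)$ if and only if
  $n\leq 4$.
\end{thm}

The negative halves of both theorems need a bound on mapping degrees
that still works when the fundamental class dies in group homology.
We obtain it from bounded cohomology classes in the \emph{kernel} of
the comparison map:

\begin{thm}[degree theorem for boundaries]\label{thmdegree}
  Let $W$ be a compact aspherical $(n+1)$-manifold with hyperbolic
  fundamental group and non-empty connected boundary~$M$. Suppose that
  the intersection pairing
  \[ H_p(W;\R)\times H_q(W;\R)\longrightarrow\R \]
  is non-zero for some~$p,q\geq 2$ with~$p+q=n+1$. Then $M$ is strongly
  inflexible. More precisely, there is a constant~$C>1$ such that every
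  map~$f\colon N\to M$ from a closed $n$-manifold satisfies
  \[ |\deg f|\leq C^{\|[N]\|_{1,\Z}}. \]
\end{thm}

For instance, this applies to the boundary of a regular neighbourhood
of~$B_1\vee B_2$ in~$B_1\times B_2$, where $B_1$ and $B_2$ are closed
hyperbolic manifolds (Example~\ref{exaplumb}). It also leads to a
classification of the strongly inflexible linear sphere bundles over
negatively curved manifolds (Theorem~\ref{thmsphere}).

Degree theorems beyond simplicial volume go back to the Seifert volume
of Brooks and Goldman~\cite{brooksgoldman}, which led to the
classification of strongly inflexible
$3$-manifolds~\cite{derbezwang,dsw}. By taking products, Fauser and
L\"oh obtained finite functorial semi-norms in degree~$3$ and in all
degrees at least~$5$ that are non-zero on classes with trivial
$\ell^1$-semi-norm~\cite{fauserloeh}; see also~\cite{loehwitzig}. All
of these examples are rationally essential, and we know of no
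rationally inessential strongly inflexible manifold in the literature.

Our examples need infinite fundamental groups, so they do not answer
Gromov's question on simply connected spaces. Also, we do not determine
\emph{which} pairs in Theorem~\ref{thmgroup} belong to strongly
inflexible $4$-manifolds, except in the cases of
Corollary~\ref{corfour}.

Section~\ref{sectame} produces semi-norms from cohomology classes, and
Section~\ref{seclink} constructs suitable classes as linking numbers.
Theorem~\ref{thmdegree} is proved in Section~\ref{secbdry}, and
Theorems~\ref{thmrange} and~\ref{thmgroup} in Section~\ref{secflex}.

\section{Functorial semi-norms and tame classes}\label{sectame}

We first fix conventions. Manifolds are smooth and oriented, and closed
manifolds are connected. Hyperbolic groups are word-hyperbolic groups.
A map between path-connected spaces is \emph{$k$-connected} if it is
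bijective on~$\pi_i$ for~$i<k$ and surjective on~$\pi_k$. Coefficients
are real unless stated otherwise. We use the
coboundary~$\delta a=a\circ\partial$ and the Alexander--Whitney cup
product without signs. For an integral class~$\alpha$, we
write~$\|\alpha\|_{1,\Z}$ for the least $\ell^1$-norm of an integral
singular cycle representing~$\alpha$.

\begin{defi}[finite functorial semi-norm]
  A \emph{finite functorial semi-norm in degree~$n$} assigns to each
  space~$X$ a subadditive function
  $|\cdot|\colon H_n(X)\to\R_{\geq 0}$ such that
  $|d\cdot\alpha|=|d|\cdot|\alpha|$ for all~$d\in\Z$ and
  $|f_*\alpha|\leq|\alpha|$ for all continuous maps~$f$.
\end{defi}

These are the finite homogeneous functorial semi-norms
of~\cite{loeh}. The ones we construct are homogeneous even over~$\R$.

If $M$ is a weakly flexible closed $n$-manifold, then every finite
functorial semi-norm vanishes on~$H_n(M)$
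\cite[Proposition~3.4]{loeh}, because
$|d|\cdot|t[M]|\leq|t[N]|$ for all~$d\in D(N,M)$ and~$t\in\R$. If in
addition there is a map~$M\to M'$ of non-zero degree, then $M'$ is
weakly flexible as well.

\begin{defi}[tame class]
  A class~$\lambda\in H^n(X)$ is \emph{tame} if there is a~$C>1$ with
  \[ |\langle\lambda,\alpha\rangle|\leq C^{\|\alpha\|_{1,\Z}}
     \qquad\text{for all~$\alpha\in H_n(X;\Z)$.} \]
\end{defi}

\begin{lem}[semi-norms from tame classes]\label{lemtame}
  Let $M$ be a closed $n$-manifold and let $\lambda\in H^n(M)$ be tame
  and non-zero. Then
  \[ |\beta|_\lambda:=\sup\bigl\{|\langle\lambda,f_*\beta\rangle|
     \bigm| f\colon Y\to M\text{ continuous}\bigr\}
     \qquad\text{for~$\beta\in H_n(Y)$} \]
  is a finite functorial semi-norm with~$|[M]|_\lambda>0$. Moreover,
  $M$ satisfies the degree bound of Theorem~\ref{thmdegree}.
\end{lem}
\begin{proof}
  Subadditivity, homogeneity and functoriality follow from the formula.
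  As maps do not increase~$\|\cdot\|_{1,\Z}$, the supremum is finite on
  integral classes, and these span~$H_n(Y)$. The identity map shows
  that $|[M]|_\lambda>0$. Finally, a map~$f\colon N\to M$ satisfies
  $|\deg f|\cdot|\langle\lambda,[M]\rangle|\leq C^{\|[N]\|_{1,\Z}}$.
  Since $\|[N]\|_{1,\Z}\geq 1$, the constant factor can be absorbed by
  enlarging~$C$.
\end{proof}

\section{Linking numbers in bounded cohomology}\label{seclink}

The tame classes we use are functional cup products in the sense of
Steenrod~\cite{steenrod}. We show that they are tame if they are formed
from bounded data (Section~\ref{subseclink}), and that hyperbolic
groups supply such data (Section~\ref{subsechyp}).

\subsection{Linking numbers of bounded cocycles}\label{subseclink}

In the next statement, the primitives of $u$ and~$v$ are allowed to be
unbounded.

\begin{prop}[linking classes are tame]\label{proplink}
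  Let $X$ be a space, let $p,q\geq 1$, and let $n:=p+q-1$. Let
  $u\in C^p(X)$ and $v\in C^q(X)$ be bounded singular cochains that
  are coboundaries, say $u=\delta a$. If $b\in C^n(X)$ is bounded and
  $\delta b=u\cup v$, then
  \[ \lambda:=[a\cup v-b]\in H^n(X) \]
  is tame.
\end{prop}
\begin{proof}
  The cochain~$a\cup v-b$ is a cocycle because $\delta v=0$. Let $z$ be
  an integral singular $n$-cycle of $\ell^1$-norm~$t\geq 1$. The
  simplices of~$z$ and their iterated faces form a semi-simplicial
  set~$K$ with at most $m:=2^{n+1}t$ simplices.

  We first replace~$a$ by a controlled primitive on~$K$. The matrix
  of~$\delta\colon C^{p-1}(K)\to C^p(K)$ is integral, and each of its
  rows has $\ell^1$-norm at most~$p+1$. The linear
  system~$\delta a_0=u|_K$ is solvable. We can therefore solve it by
  inverting a non-singular square submatrix of maximal size and setting
  the other unknowns to zero. The determinant of this submatrix is a
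  non-zero integer, and its cofactors are bounded by~$(p+1)^m$ by
  Hadamard's inequality. Thus, there is a solution with
  \[ |a_0|_\infty\leq m\cdot(p+1)^m\cdot|u|_\infty. \]

  Now $a|_K-a_0$ is a cocycle and $v|_K$ is a coboundary. So their cup
  product is a coboundary on~$K$ and vanishes on~$z$. Consequently,
  \[ |\langle\lambda,[z]\rangle|=|\langle a_0\cup v-b,z\rangle|
     \leq t\cdot\bigl(m\cdot(p+1)^m\cdot|u|_\infty\cdot|v|_\infty
          +|b|_\infty\bigr). \]
  The right-hand side is at most~$C^t$ for a constant~$C$ independent
  of~$z$.
\end{proof}

\subsection{Cup products for hyperbolic groups}\label{subsechyp}

For a group~$\Gamma$, let $C_*$ be the homogeneous bar complex: $C_j$ is
the real vector space with basis~$\Gamma^{j+1}$, equipped with the
diagonal action and the $\ell^1$-norm. Let
$\varepsilon\colon C_0\to\R$ be the augmentation. We use the following
form of Mineyev's straightening.

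\begin{thm}[{straightening~\cite[Proposition~12]{mineyev}}]\label{thmmineyev}
  If $\Gamma$ is hyperbolic, then there is an equivariant chain
  map~$S\colon C_*\to C_*$ with~$\varepsilon\circ S_0=\varepsilon$ such that
  \begin{itemize}
    \item for each~$j$, the image of~$S_j$ lies in the span of finitely
      many $\Gamma$-orbits of basis elements, and
    \item for each~$j\geq 2$, the operator~$S_j$ is bounded.
  \end{itemize}
\end{thm}

Mineyev constructs a chain map, bounded in degrees at least~$2$,
from~$C_*$ to the cellular chain complex of the universal covering of a
classifying space with finite skeleta; $S$ is its composition with an
equivariant augmentation-preserving chain map in the opposite
direction. Since $C_*$ is a free resolution, $S$ induces the identity
on~$H^*(\Gamma)$. For every invariant cochain~$w$ of degree at
least~$2$, the cochain~$S^*w$ is bounded. In particular, all classes of
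degree at least~$2$ are bounded.

We need bounded representatives that also respect a relation among cup
products. For related vanishing results on cup products with exact
bounded classes, see~\cite{amontovabucher,marasco}.

\begin{prop}[bounded primitives of cup products]\label{propcup}
  Let $B$ be an aspherical CW-complex with hyperbolic fundamental
  group~$\Gamma$. Let $x\in H^p(B)$ and $y\in H^q(B)$ with~$p,q\geq 2$
  and~$x\cup y=0$. Then there are bounded singular cocycles $u$ and~$v$
  representing $x$ and~$y$ and a bounded singular cochain~$b$
  with~$\delta b=u\cup v$.
\end{prop}
\begin{proof}
  Choose an equivariant map of sets~$\widetilde B\to\Gamma$ and apply
  it to the vertices of singular simplices. This gives a map from
  invariant cochains on~$C_*$ to singular cochains on~$B$ that preserves
  cup products and boundedness and is an isomorphism in cohomology. So
  we may work with invariant cochains on~$C_*$.

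  Let $u_0,v_0$ be cocycles representing~$x,y$. Then $u:=S^*u_0$ and
  $v:=S^*v_0$ are bounded representatives. For a $q$-cocycle~$w$
  and~$m\geq q$, put
  \[ (g_0,\dots,g_m)\cap w:=w(g_{m-q},\dots,g_m)\cdot(g_0,\dots,g_{m-q}). \]
  This operation commutes with~$\partial$ in degrees~$m>q$. Consider the
  equivariant maps
  \[ T_m\colon C_m\longrightarrow C_{m-q},\qquad
     T_m(\sigma):=\sigma\cap v-S(\sigma)\cap v_0
     \qquad(m\geq q). \]
  They are bounded: $v$ and $S_m$ are bounded, and $v_0$ takes only
  finitely many values on the $q$-faces of the simplices occurring in
  the image of~$S_m$. They commute with~$\partial$ in degrees~$m>q$, and
  $\varepsilon\circ T_q=v-S^*v_0=0$.

  We contract~$T$ by the usual cone construction. Let $s_g$ be the
  operator that adds~$g\in\Gamma$ as a new first vertex. Set
  $h_{q-1}:=0$ and, for~$\sigma=(g_0,\dots,g_m)$ with~$m\geq q$,
  \[ h_m(\sigma):=s_{g_0}\bigl(T_m\sigma-h_{m-1}\partial\sigma\bigr)
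     \in C_{m-q+1}. \]
  By induction, the chain in parentheses has augmentation zero if~$m=q$
  and is a cycle if~$m>q$. Hence,
  $T_m=\partial h_m+h_{m-1}\partial$. The maps~$h_m$ are equivariant, and
  they are bounded because $\|h_m\|\leq\|T_m\|+(m+1)\|h_{m-1}\|$.

  Applying the cocycle~$u$ to this identity for~$m=p+q$ gives
  \[ u\cup v-S^*(u\cup v_0)=\delta(u\circ h_{p+q-1}). \]
  As $x\cup y=0$, there is an invariant cochain~$b_0$
  with~$\delta b_0=u\cup v_0$. Its degree is at least~$2$, so
  $b:=S^*b_0+u\circ h_{p+q-1}$ is bounded, and $\delta b=u\cup v$.
\end{proof}

\section{Strongly inflexible boundaries}\label{secbdry}

Intersection numbers in a manifold are linking numbers in its boundary.
This turns the results of Section~\ref{seclink} into the degree theorem.

\begin{proof}[Proof (of Theorem~\ref{thmdegree})]
  By Lefschetz duality, there are $x'\in H^p(W,M)$ and $y'\in H^q(W,M)$
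  with~$\langle x'\cup y',[W,M]\rangle\neq 0$. Let $x,y\in H^*(W)$ be
  their images. Since $H^{n+1}(W)=0$, Proposition~\ref{propcup} provides
  bounded representatives~$u,v$ of~$x,y$ and a bounded cochain~$b$
  with~$\delta b=u\cup v$.

  Let $u'$ be a cocycle that vanishes on~$M$ and represents~$x'$, and
  choose $a\in C^{p-1}(W)$ with~$\delta a=u-u'$. Then
  $\delta a|_M=u|_M$. Also $v|_M$ is a coboundary, because $y$ comes
  from~$H^q(W,M)$. By Proposition~\ref{proplink}, the class
  \[ \lambda:=\bigl[(a\cup v-b)|_M\bigr]\in H^n(M) \]
  is tame. On~$W$ we have $\delta(a\cup v-b)=-u'\cup v$, and so
  \[ \langle\lambda,[M]\rangle
     =-\langle x'\cup y,[W,M]\rangle
     =-\langle x'\cup y',[W,M]\rangle\neq 0. \]
  Lemma~\ref{lemtame} gives the degree bound, as well as a finite
  functorial semi-norm that is non-zero on~$[M]$.
\end{proof}

\subsection{Plumbings}

The following manifolds provide all our counterexamples.

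\begin{exa}[inessential strongly inflexible manifolds]\label{exaplumb}
  Let $2\leq p\leq q$, and let $B_1$ and $B_2$ be closed hyperbolic
  manifolds of dimensions $p$ and~$q$. Choose discs $D^p\subset B_1$ and
  $D^q\subset B_2$, and let
  \[ W:=(B_1\times D^q)\cup(D^p\times B_2)\subset B_1\times B_2, \]
  with smoothed corners. If $B_i^\circ$ denotes the complement of the
  open disc, then the boundary of~$W$ is
  \[ P_{p,q}=(B_1^\circ\times S^{q-1})\cup_{S^{p-1}\times S^{q-1}}
             (S^{p-1}\times B_2^\circ), \]
  a closed manifold of dimension~$n=p+q-1$.

  The manifold~$W$ is a regular neighbourhood of~$B_1\vee B_2$. Hence,
  it is aspherical, and its fundamental
  group~$\pi_1(B_1)*\pi_1(B_2)$ is hyperbolic. The submanifolds $B_1$
  and~$B_2$ meet transversally in one point. By Theorem~\ref{thmdegree},
  $P_{p,q}$ is strongly inflexible.

  As $B_1\vee B_2$ has codimension~$p$ in~$W$, general position shows
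  that the inclusion~$P_{p,q}\to W$ is $(p-1)$-connected. If $p\geq 3$,
  it is therefore the classifying map. Because $H_n(W;\Z)=0$, we then
  have $c_*[P_{p,q}]=0$, even with integral coefficients.
\end{exa}

\begin{exa}[dimension four]\label{exafour}
  Let $Y$ be obtained from~$P_{2,3}$ by attaching $B_1^\circ\times D^3$
  along~$B_1^\circ\times S^2$. The inclusion~$P_{2,3}\to Y$ is
  $2$-connected. The space~$Y$ contains
  $S^1\times(B_2^\circ\cup D^3)=S^1\times B_2$, and the attached piece is
  a homology between $P_{2,3}$ and~$S^1\times B_2$. Since
  $S^1\times B_2$ has self-maps of all degrees, all finite functorial
  semi-norms vanish on the image of~$[P_{2,3}]$ in~$Y$.

  By Gromov's mapping theorem, the strongly inflexible
  manifold~$P_{2,3}$ has simplicial volume zero. Thus, semi-norms as
  in~\cite{fauserloeh} exist also in degree~$4$. The example also shows
  that strong inflexibility of a $4$-manifold~$M$ cannot be read off
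  from the values of finite functorial semi-norms on~$c_*[M]$, although
  it is determined by this class (Theorem~\ref{thmgroup}).
\end{exa}

\subsection{Sphere bundles}

For circle bundles over surfaces, the following is due to Brooks and
Goldman~\cite{brooksgoldman}. Self-maps of circle bundles over
higher-dimensional bases were studied by Neofytidis~\cite{neofytidis}.

\begin{thm}[sphere bundles]\label{thmsphere}
  Let $B$ be a closed aspherical manifold of dimension~$m\geq 2$ with
  hyperbolic fundamental group, and let $\pi\colon E\to B$ be the sphere
  bundle of an oriented vector bundle of rank~$r\geq 2$. Let
  $\kappa\in H^*(B;\R)$ be the Euler class if $r$ is even, and the
  Pontryagin class~$p_j$ if~$r=2j+1$. Then $E$ is strongly inflexible if
  and only if $\kappa\neq 0$.
\end{thm}
\begin{proof}
  Suppose that $\kappa\neq 0$. Choose~$w\in H^*(B)$ such that
  $\kappa\cup w$ is the cohomological fundamental class~$\omega$ of~$B$.

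  If $r$ is even, let $W$ be the disc bundle and let $U\in H^r(W,E)$ be
  the Thom class. Then $U\cup(U\cup w)=U\cup\omega\neq 0$, where classes
  on~$B$ are pulled back to~$W$. So the intersection pairing in degrees
  $r$ and~$m$ is non-zero, and Theorem~\ref{thmdegree} applies.

  If $r=2j+1$, let $e\in H^{2j}(E)$ be the Euler class of the vertical
  tangent bundle. Then $e^2=\pi^*\kappa$ and
  $\langle e\cup\pi^*\omega,[E]\rangle=2$. Fix a closed manifold~$N$ of
  the same dimension as~$E$. The classes $\kappa$ and~$\omega$ are
  integral and, by Theorem~\ref{thmmineyev}, bounded. Therefore, only
  finitely many pairs
  $(\kappa',\omega')=(f^*\pi^*\kappa,f^*\pi^*\omega)$ arise from
  maps~$f\colon N\to E$. For each of them, fix~$w'\in H^*(N)$
  with~$\kappa'\cup w'=\omega'$, and consider
  \[ A:=\{\xi\in H^{2j}(N)\mid\xi^2=\kappa'\},\qquad
     \varphi(\xi):=\langle\xi\cup\omega',[N]\rangle. \]
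  Along a differentiable path in~$A$ we have $\dot\xi\cup\xi=0$, whence
  $\dot\xi\cup\omega'=\dot\xi\cup\xi^2\cup w'=0$. The real algebraic
  set~$A$ has finitely many components, and any two points of a
  component are joined by a continuous path that is differentiable
  outside a finite set. So $\varphi(A)$ is finite. Since $f^*e\in A$ and
  $\varphi(f^*e)=2\deg f$, the set~$D(N,E)$ is finite.

  Conversely, suppose that $\kappa=0$. Let $Z$ be the classifying space
  of oriented $S^{r-1}$-fibrations, and let $h\colon B\to Z$
  classify~$E$. The space~$Z$ is simply connected, and the universal
  version of~$\kappa$ defines a rational equivalence
  $k\colon Z\to K(\Q,s)$, where $s=r$ for even~$r$ and $s=2r-2$ for
  odd~$r$~\cite[Section~11]{sullivan}. By assumption, $k\circ h$ is
  null-homotopic. Hence, the homotopy fibre~$\widehat B$ of~$h$ maps
  to~$B\times K(\Q,s-1)$ by a map over~$B$ that is a rational homology
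  equivalence on fibres, and thus on total spaces. In particular,
  $H_m(\widehat B;\Q)\to H_m(B;\Q)$ is surjective. By Thom's theorem,
  there is a map~$B'\to B$ of non-zero degree from a closed manifold that
  factors through~$\widehat B$. The pull-back of~$E$ to~$B'$ is fibre
  homotopy trivial. This yields a map~$B'\times S^{r-1}\to E$ of non-zero
  degree, and so $E$ is weakly flexible.
\end{proof}

\section{Weak flexibility up to the middle dimension}\label{secflex}

It remains to construct maps of large degree. We do so for manifolds
that are highly connected relative to a low-dimensional complex
(Section~\ref{subsecmiddle}), and use these manifolds to represent
kernel classes (Section~\ref{subseckernel}). Connected sums then lead to
Theorem~\ref{thmgroup} (Section~\ref{subsecfour}).

For a closed $n$-manifold~$M$ with~$n\geq 3$, we write~$M^\circ$ for the
complement of an open disc and $\theta_M\in\pi_{n-1}(M^\circ)$ for the
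class of its boundary. We use two standard facts. First, a
map~$N^\circ\to M^\circ$ that sends $\theta_N$ to~$d\cdot\theta_M$
extends to a map~$N\to M$ of degree~$d$. Second,
$(M\# M')^\circ\simeq M^\circ\vee M'^\circ$, with boundary
class~$\theta_M+\theta_{M'}$.

\subsection{Manifolds over low-dimensional complexes}\label{subsecmiddle}

The next proof uses a fibrewise comultiplication. Its failure to extend
over the top cell is a Hopf invariant in the spirit of Berstein and
Hilton~\cite{bersteinhilton}, and can be cancelled with a fixed number
of handles.

\begin{prop}[maps of large degree]\label{propflex}
  Let $k\geq 2$ and $k<n\leq 2k$. If a closed $n$-manifold~$M$ admits a
  $k$-connected map to a CW-complex~$K$ of dimension at most~$k$, then
  there is a closed $n$-manifold~$N$ with~$2^m\in D(N,M)$ for
  all~$m\in\N$.
\end{prop}
\begin{proof}
  The restriction~$M^\circ\to K$ is still $k$-connected, so it has a
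  section up to homotopy. Let $E\simeq M^\circ$ be the mapping cylinder
  of such a section. Then $K\subset E$, and the given map is homotopic to
  a retraction~$\rho\colon E\to K$. We take the base point in~$K$. The
  homotopy fibre~$F$ of~$\rho$ is $(k-1)$-connected, and
  $\pi_i(F)$ is the kernel of~$\rho_*\colon\pi_i(E)\to\pi_i(K)$. As
  $\rho$ extends over the top cell, we have
  $\theta:=\theta_M\in\pi_{n-1}(F)$.

  \emph{The comultiplication.} Let $D:=E\cup_K E$, with
  inclusions~$i_1,i_2\colon E\to D$. Let $r_j\colon D\to E$ be the
  identity on the $j$-th copy and~$\rho$ on the other one. Homotopy
  fibres commute with homotopy push-outs~\cite{puppe}, so the homotopy
  fibre of~$D\to K$ is~$F\vee F$. On fibres, the map~$(r_1,r_2)$ from~$D$
  to the homotopy pull-back~$E\times^h_K E$ is the
  inclusion~$F\vee F\to F\times F$. This inclusion is
  $(2k-1)$-connected, and its kernel on~$\pi_{2k-1}$ is generated by
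  Whitehead products~$[i_{1*}x,i_{2*}y]$ with~$x,y\in\pi_k(F)$.

  The space~$E$ is homotopy equivalent to a CW-complex of dimension at
  most~$n-1\leq 2k-1$. Thus, the diagonal~$E\to E\times^h_K E$ lifts to a
  pointed map~$\nu\colon E\to D$ such that $r_1\nu$ and $r_2\nu$ are
  pointedly homotopic to the identity. Let $\psi\colon E\to E$ be the
  composition of~$\nu$ with the fold map.

  For~$\xi\in\pi_i(F)$ with~$i\geq 2$, both $r_1$ and~$r_2$ annihilate
  $\nu_*\xi-i_{1*}\xi-i_{2*}\xi$. So this element comes from the kernel
  of~$\pi_i(F\vee F)\to\pi_i(F\times F)$. Since $k<2k-1$, we obtain
  $\psi_*x=2x$ for all~$x\in\pi_k(F)$. We also obtain
  \[ \psi_*\theta=2\theta+w,\qquad
     w=\sum_{j=1}^{\ell}[x_j,y_j],\qquad x_j,y_j\in\pi_k(F), \]
  where $\ell=0$ unless~$n=2k$. It follows that $\psi_*w=4w$ and,
  by induction,
  \[ \psi^m_*\theta=2^m\theta+c_m w \]
  with integers~$c_m$.

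  \emph{Cancelling the error term.} Let $N$ be the connected sum of~$M$
  and $\ell$~copies of~$S^k\times S^k$. Then
  \[ N^\circ\simeq E\vee\bigvee_{j=1}^{\ell}(S^k\vee S^k),\qquad
     \theta_N=\theta+\sum_{j=1}^{\ell}[\iota_j,\iota_j'], \]
  where $\iota_j,\iota'_j$ are the inclusions of the suitably oriented
  spheres. Map this wedge to~$E$ by~$\psi^m$ on~$E$, and by $-c_m x_j$
  and~$y_j$ on the $j$-th pair of spheres. By bilinearity of Whitehead
  products, $\theta_N$ is sent to~$2^m\theta$. Hence, the map extends to
  a map~$N\to M$ of degree~$2^m$.
\end{proof}

\subsection{Kernels of highly connected maps}\label{subseckernel}

\begin{prop}[representing kernel classes]\label{propkernel}
  Let $k\geq 2$ and $1\leq n\leq 2k$, and let $f\colon X\to Y$ be
  $k$-connected. Then the kernel of~$H_n(f)$ is spanned by images of
  fundamental classes of weakly flexible closed $n$-manifolds.
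\end{prop}
\begin{proof}
  Using the mapping cylinder, we may assume that $f$ is the inclusion of
  a $k$-connected pair~$(Y,X)$. The kernel is the image of
  $\partial\colon H_{n+1}(Y,X)\to H_n(X)$. Oriented bordism surjects onto
  homology after tensoring with~$\Q$~\cite{connerfloyd}. So the kernel is
  spanned by the classes~$g_*[\partial W]$, where $W$ is a compact
  $(n+1)$-manifold and $g\colon(W,\partial W)\to(Y,X)$ is continuous.

  Choose a handle decomposition of~$W$ relative to~$\partial W$, ordered
  by index. Let $W'$ be the union of the collar of~$\partial W$ and the
  handles of index at most~$k$, and let $H$ be the union of the
  remaining handles. Since $(Y,X)$ is $k$-connected, $g|_{W'}$ is
  homotopic relative to~$\partial W$ to a map~$g'\colon W'\to X$. Thus,
  $g_*[\partial W]=g'_*[\partial H]$ in~$H_n(X)$.

  It suffices to show that the components of~$\partial H$ are weakly
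  flexible. If $n<k$, there are none, and if $n=k$, they are spheres.
  Let~$n>k$. The manifold~$H$ is built on~$\partial H$ from handles of
  index at least~$k+1$. Therefore, each component of~$H$ has connected
  boundary, and the inclusion of this boundary is $k$-connected. The dual
  handle decomposition shows that $H$ is homotopy equivalent to a
  CW-complex of dimension at most~$n-k\leq k$. Now
  Proposition~\ref{propflex} applies.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thmrange})]
  If $n\leq 2k$, then (1) follows from Proposition~\ref{propkernel},
  because finite functorial semi-norms vanish on the top homology of
  weakly flexible manifolds.

  If $n>2k$, take $M:=P_{k+1,n-k}$ from Example~\ref{exaplumb}. Its
  classifying map is $k$-connected and annihilates~$[M]$, whereas the
  semi-norm from the proof of Theorem~\ref{thmdegree} is non-zero
  on~$[M]$.
\end{proof}

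\begin{cor}[four-manifolds]\label{corfour}
  Every rationally inessential closed $4$-manifold is weakly flexible. A
  closed $4$-manifold with hyperbolic fundamental group is strongly
  inflexible if and only if its simplicial volume is positive. Both
  statements are false in every dimension~$n\geq 5$.
\end{cor}
\begin{proof}
  Classifying maps are $2$-connected. By Proposition~\ref{propkernel}, a
  rationally inessential closed $4$-manifold thus receives a map of
  non-zero degree from a weakly flexible manifold. A rationally essential
  closed $4$-manifold with hyperbolic fundamental group has positive
  simplicial volume by Theorem~\ref{thmmineyev}, and positive simplicial
  volume implies strong inflexibility. For~$n\geq 5$, the
  manifold~$P_{3,n-2}$ violates both statements.
\end{proof}

\subsection{Connected sums and the fundamental group}\label{subsecfour}

The following lemma rests on a standard way of collecting preimage
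discs; compare~\cite{rongwang}.

\begin{lem}[connected sums of maps]\label{lemsum}
  Let $f\colon N\to M$ and $f'\colon N'\to M'$ be $\pi_1$-surjective maps
  of the same degree~$d\neq 0$ between closed $4$-manifolds. Then
  $d\in D(N\# N',M\# M')$.
\end{lem}
\begin{proof}
  After a homotopy, the preimage under~$f$ of a small disc~$D\subset M$
  consists of discs~$D_1,\dots,D_\ell$ that are mapped diffeomorphically,
  with signs adding up to~$d$. Let $x_i\in\partial D_i$ be the preimages
  of a base point in~$\partial D$. Removing open discs does not change the
  fundamental groups, and $f$ is $\pi_1$-surjective. So we can join $x_1$
  to each other~$x_i$ by a path outside the open discs whose image is a
  null-homotopic loop in~$M^\circ$. By general position, we can deform
  these paths into disjoint embedded arcs. Thickening the arcs joins
  the~$D_i$ to a single disc. On its complement, $f$ restricts to a
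  map~$N^\circ\to M^\circ$ that sends $\theta_N$ to~$d\cdot\theta_M$.

  Treat $f'$ in the same way. The wedge of the two restrictions sends
  $\theta_N+\theta_{N'}$ to~$d\cdot(\theta_M+\theta_{M'})$, and thus
  extends to a map of degree~$d$.
\end{proof}

\begin{lem}[stabilisation]\label{lemstable}
  If a closed $4$-manifold~$M$ is weakly flexible, then so are
  $M\#\CP^2$ and~$M\#\overline{\CP}{}^2$.
\end{lem}
\begin{proof}
  Let $D(N,M)$ be infinite, and let $\pi_1(M)$ be generated by
  $r$~elements. Let $N_1$ be the connected sum of two copies of~$N$ and
  $r$~copies of~$S^1\times S^3$. For each~$d\in D(N,M)$ there is a
  $\pi_1$-surjective map~$N_1\to M$ of degree~$2d$: pinch~$N_1$ to a wedge
  of two copies of~$N$ and $r$~circles, and send the circles to the
  generators.

  The class~$(\pm d,1)\in H^2(S^2\times S^2;\Z)$ has square~$\pm 2d$. By
  cellular approximation, it is induced by a map~$S^2\times S^2\to\CP^2$,
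  which then has degree~$\pm 2d$. By Lemma~\ref{lemsum}, the fixed
  manifold~$N_1\#(S^2\times S^2)$ maps to both connected sums with
  degree~$2d$ for every non-zero~$d\in D(N,M)$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thmgroup})]
  For~$n\leq 3$, the pair~$(\pi_1(M),c_*[M])$ determines the homotopy
  type of~$M$. This is classical for~$n\leq 2$, and is a theorem of
  Swarup for~$n=3$~\cite{swarup}.

  Let $M$ and $M'$ be closed $4$-manifolds with isomorphic pairs. By a
  theorem of Kreck~\cite{kreck} (see also~\cite{kpt}), they become
  diffeomorphic after taking connected sums with suitable numbers of
  copies of $\CP^2$ and~$\overline{\CP}{}^2$. If $M$ is weakly flexible,
  then so is this common stabilisation, by Lemma~\ref{lemstable}. It maps
  to~$M'$ with degree~$\pm1$, and so $M'$ is weakly flexible.

  Finally, let $n\geq 5$. The manifold~$P_{3,n-2}$ is strongly inflexible,
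  and its fundamental group~$\Gamma$ satisfies~$H_n(\Gamma;\Z)=0$. Let $K$
  be a finite simplicial $2$-complex in~$\R^{n+1}$ with fundamental
  group~$\Gamma$, and let $M'$ be the boundary of a smooth regular
  neighbourhood of~$K$. The projection~$M'\to K$ is $(n-2)$-connected.
  Hence, $M'$ has fundamental group~$\Gamma$, and is weakly flexible by
  Proposition~\ref{propflex} with~$k=n-2$. Both $P_{3,n-2}$ and~$M'$ give
  the pair~$(\Gamma,0)$.
\end{proof}

\end{document}
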